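\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\bc}{\mathbf c}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}

\begin{document}
\title{Productively Lindel\"of sets of reals which are not $\sigma$-compact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is consistent with $\mathfrak d=\aleph_1$ that some productively Lindel\"of set of reals is not $\sigma$-compact. In ZFC, indestructibly productively Lindel\"of spaces are Alster. These results answer questions of Aurichi and Tall.
\end{abstract}

{\renewcommand{\thefootnote}{}
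\footnotetext{Mathematics Subject Classification. Primary 54D20, 03E35; Secondary 54B10, 54A35, 03E17.}
\footnotetext{Key words and phrases: productively Lindel\"of, $\sigma$-compact, Alster, Hurewicz, indestructible, creature forcing.}}

\section{Introduction}

Multiplying a Lindel\"of space by a $\sigma$-compact space keeps it Lindel\"of. It is an old problem to determine which other spaces share this property; see \cite{Mi}, \cite{Al87}, \cite{Al88}, \cite{TT}, \cite{AZ}. The basic test question is whether any other \emph{metrizable} space does \cite[Problem 3.4]{Ta}. Under $CH$ none does. Aurichi and Tall \cite{AT} asked whether $CH$ can be weakened here to $\mathfrak d=\aleph_1$, that is, to the existence of a dominating family of size $\aleph_1$ in ${}^\omega\omega$. We shall show that it cannot. We first fix terminology. All spaces are $T_3$, and ``almost all'' means ``all but finitely many''.

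\begin{defn}
$X$ is \emph{productively Lindel\"of} if its product with each Lindel\"of space is Lindel\"of. $X$ has a property \emph{indestructibly} if, in each countably closed forcing extension, the topology generated by the old open sets has that property.
\end{defn}

\begin{defn}
$X$ is \emph{Alster} if, whenever $\mc G$ is a family of $G_\delta$ subsets of $X$ and each compact subset of $X$ is covered by finitely many members of $\mc G$, countably many members of $\mc G$ cover $X$.
\end{defn}

\begin{defn}
$X$ is \emph{Menger} (\emph{Hurewicz}) if, given open covers $\mc U_n$, $n<\omega$, there are finite $\mc V_n\subseteq\mc U_n$ such that each point lies in $\bigcup\mc V_n$ for infinitely many (almost all) $n$. A \emph{Michael space} is a Lindel\"of space whose product with the irrationals is not Lindel\"of.
\end{defn}

The closest earlier results are these.

\begin{lem}[\cite{Mi}, \cite{Al87}, \cite{Al88}]\label{alster}
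Alster spaces are productively Lindel\"of, and the metrizable ones are $\sigma$-compact. Under $CH$, productively Lindel\"of spaces of weight at most $\aleph_1$ are Alster.
\end{lem}

\begin{lem}[\cite{AT}]\label{at}
Among metrizable spaces, the indestructibly productively Lindel\"of ones are exactly the $\sigma$-compact ones. If $\mathfrak d=\aleph_1$, the productively Lindel\"of ones are Hurewicz.
\end{lem}

If there is a Michael space, as there is when $\mathfrak d=\aleph_1$, then productively Lindel\"of spaces are Menger \cite{RZ}, and productively Lindel\"of analytic sets of reals are $\sigma$-compact (see \cite{TT}). Further consequences of $\mathfrak d=\aleph_1$ in the same direction appear in \cite{MTZ}. Our main theorem shows that ``Hurewicz'' in Lemma \ref{at} cannot be improved to ``$\sigma$-compact''.

\begin{thm}\label{main}
Assume $CH$. There is a proper, ${}^\omega\omega$-bounding, $\aleph_2$-cc partial order which forces that $\mathfrak d=\aleph_1$, that $2^{\aleph_0}=\aleph_2$, and that some productively Lindel\"of subspace of the Cantor set is not $\sigma$-compact.
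\end{thm}

No large cardinals are used. It follows that Alster's question \cite{Al88}, whether productively Lindel\"of spaces are Alster, can have a negative answer in the presence of Michael spaces, and even for Hurewicz subgroups of the Cantor group.

Section 2 reduces Theorem \ref{main} to the construction of a long continuous chain of $\sigma$-compact sets, and Sections 3--5 force such a chain. The forcing uses the creature technique of Ros\l anowski and Shelah \cite{RS}. In particular, the halving and reading arguments in Lemmas \ref{pure} and \ref{rapid} follow the pattern of \cite{KS} and \cite{FGKS}; we give them in full. What is specific to our problem is the norm of Section 3, which allows new sets to be inserted into a chain. In Section 6 we prove in ZFC that indestructibly productively Lindel\"of spaces are Alster, answering another question of \cite{AT}.

\section{Chains of $\sigma$-compact sets}

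Moore \cite{Mo} obtains Michael spaces from well-ordered chains of sets of reals in which no compact set is first absorbed at a stage of uncountable cofinality. Chains of the opposite kind yield productively Lindel\"of spaces.

\begin{defn}
An increasing sequence $\langle X_\alpha:\alpha<\omega_2\rangle$ is \emph{$\omega_1$-continuous} if $X_\delta=\bigcup_{\alpha<\delta}X_\alpha$ for each $\delta<\omega_2$ of cofinality $\omega_1$.
\end{defn}

\begin{thm}\label{chain}
If $X$ is the union of an $\omega_1$-continuous increasing sequence $\langle X_\alpha:\alpha<\omega_2\rangle$ of $\sigma$-compact subspaces, then $X$ is productively Lindel\"of.
\end{thm}

\begin{proof}
Let $Y$ be Lindel\"of and let $\mc U$ be an open cover of $X\times Y$. Each $X_\alpha\times Y$ is Lindel\"of, so it is covered by a countable $\mc U_\alpha\subseteq\mc U$. If $\delta$ has cofinality $\omega_1$, then $\bigcup_{\alpha<\delta}\mc U_\alpha$ covers $X_\delta\times Y$. Taking a countable subcover, we find $g(\delta)<\delta$ such that $\bigcup_{\alpha<g(\delta)}\mc U_\alpha$ covers $X_\delta\times Y$. By Fodor's Lemma, $g$ takes a single value $\gamma$ on an unbounded subset of $\omega_2$. Hence $\bigcup_{\alpha<\gamma}\mc U_\alpha$ covers $X\times Y$.

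List this subcover as $\{U_\xi:\xi<\omega_1\}$. For each $\alpha<\omega_2$ there is an $\eta<\omega_1$ such that $\{U_\xi:\xi<\eta\}$ covers $X_\alpha\times Y$. One $\eta$ works for unboundedly many $\alpha$, and it gives a countable cover of $X\times Y$.
\end{proof}

Our $X_\alpha$ will consist of the sequences $x$ with $x(k)\in I_\alpha(k)$ for almost all $k$, where the $I_\alpha(k)$ are finite sets. Continuity requires that any way of choosing points from the sets $I_\delta(k)$ be caught by smaller sets $I_\alpha(k)$. The next section solves a finite version of this problem.

\section{Free chains of finite sets}

\begin{defn}
Let $E$ be a finite set. A \emph{chain} is a family of nonempty subsets of $E$ which is linearly ordered by inclusion; the empty family is allowed. $\Ch(E)$ is the set of chains. A \emph{selector of width $r$} is a function $y$ assigning to each chain a subset of $E$ of size at most $r$. A chain $c$ is \emph{$y$-free} if
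\[
y(t)\cap v\subseteq u
\]
whenever $t\subseteq c$, $u\in c\smallsetminus t$, and $v$ is the least member of $t$ which includes $u$.
\end{defn}

Subchains of $y$-free chains are $y$-free. A chain is free for the pointwise union of several selectors if and only if it is free for each of them.

\begin{defn}
A family $\mc C\subseteq\Ch(E)$ is \emph{hereditary} if it is nonempty and closed under subchains. For such $\mc C$, let $\|\mc C\|$ be the largest $m$ such that, for every selector $y$ of width $m$, $\mc C$ contains a $y$-free chain with $m$ members. Let $\mc C_y$ be the hereditary family of $y$-free members of $\mc C$.
\end{defn}

Note that every $m\le\|\mc C\|$ also has the property defining $\|\mc C\|$, and that $\|\mc C\|\le|E|$.

\begin{lem}\label{finite}
\begin{enumerate}[a)]
\item For every $m$ there is a finite $E$ with $\|\Ch(E)\|\ge m$.
\item If $\|\mc C\|\ge m+r$ and $y$ has width $r$, then $\|\mc C_y\|\ge m$.
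\item For all $m$ and $s\ge1$ there is a number $R(m,s)$, independent of $E$, with the following property. Suppose $\|\mc C\|\ge R(m,s)$, $f\le m$, and the $f$-element members of $\mc C$ are coloured with $s$ colours. Then there is a hereditary $\mc C'\subseteq\mc C$ with $\|\mc C'\|\ge m$ whose $f$-element members all have the same colour.
\end{enumerate}
\end{lem}

\begin{proof}
a) Assume $m\ge1$. Take an integer $b>m^22^m+1$ and a set $E$ of size $\sum_{i=1}^m b^{m-i}$. Choose uniformly at random a partition $\langle D_1,\dots,D_m\rangle$ of $E$ with $|D_i|=b^{m-i}$. Put $u_0=\emptyset$ and $u_i=D_1\cup\dots\cup D_i$. Given a selector $y$ of width $m$, we show that $\{u_1,\dots,u_m\}$ is $y$-free with positive probability.

Fix a nonempty $S\subseteq\{1,\dots,m\}$ and $i\notin S$ with $1\le i<\max S$. Let $j$ be the least member of $S$ above $i$, and let $h$ be the greatest member of $S\cup\{0\}$ below $i$. Condition on $t=\{u_l:l\in S\}$. This fixes $y(t)$, while $u_j\smallsetminus u_i$ is uniformly distributed among the subsets of $u_j\smallsetminus u_h$ of its size. Since
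\[
\frac{|u_j\smallsetminus u_i|}{|u_j\smallsetminus u_h|}\le\frac{\sum_{l>i}|D_l|}{|D_i|}<\frac1{b-1},
\]
the probability that $y(t)$ meets $u_j\smallsetminus u_i$ is at most $m/(b-1)$. There are at most $m2^m$ pairs $\langle S,i\rangle$, so with positive probability none of these events occurs.

b) Given a selector $y'$ of width $m$, take an $m$-element member of $\mc C$ which is free for the union of $y$ and $y'$.

c) By Ramsey's Theorem, choose $R=R(m,s)\ge sm$ so that, for $1\le f\le m$, every $s$-colouring of the $f$-element subsets of an $R$-element set has a homogeneous set of size $m$. The case $f=0$ is trivial, so let $f\ge1$. For each colour $i$, let $\mc C^i$ be the hereditary family of those members of $\mc C$ all of whose $f$-element subchains have colour $i$. Suppose that for each $i$ there is a selector $y_i$ of width $m$ for which $\mc C^i$ has no free $m$-element member. Some $R$-element member of $\mc C$ is free for the union of the $y_i$'s. It has a homogeneous $m$-element subchain, which is a contradiction.
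\end{proof}

\section{The forcing}

Let $L$ be the linear order $\omega_2+U$, where $U$ consists of $\omega_1$ copies of the rationals arranged in decreasing order. Thus every countable subset of $U$ lies above an entire copy of the rationals in $U$. We shall add a $\sigma$-compact set for each member of $L$. Those indexed by $U$ serve only to show that the union of the others is not $\sigma$-compact.

By recursion on $k<\omega$, choose a number $N_k$, a strictly increasing function $\Phi_k:\omega\to\omega$, and a finite set $E_k\subseteq\omega$ such that
\begin{gather*}
N_k=\prod_{j<k}|\Ch(E_j)|,\\
\Phi_k(m)\ge\max\bigl\{2m+N_k,\ R\bigl(m,(2N_k)^{N_k}\bigr)\bigr\}\quad\text{for all }m,\\
\|\Ch(E_k)\|\ge\Phi_k^{(2^{kN_k})}(0).
\end{gather*}
Here $\Phi_k^{(i)}$ is the $i$th iterate of $\Phi_k$. The $N_k$'s are nondecreasing, $\prod_{j<k}|E_j|\le N_k$, and $|E_k|\ge2^k$. Hence $\Omega=\prod_{k<\omega}E_k$ is a copy of the Cantor set.

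\begin{defn}
A \emph{$k$-creature} is a triple $\bc=(F,\mc C,d)$, where $F\subseteq L$ is finite, $\mc C\subseteq\Ch(E_k)$ is hereditary, $d<\omega$, and $\|\mc C\|\ge\Phi_k^{(d+1)}(|F|)$. Let $h(\bc)\ge1$ be the largest $h$ with $\|\mc C\|\ge\Phi_k^{(d+h)}(|F|)$. The \emph{norm} of $\bc$ is
\[
\nor(\bc)=\frac{\log_2h(\bc)}{N_k}.
\]
Let $\val(\bc)$ be the set of functions on $F$ which are strictly increasing with respect to inclusion and whose range is a member of $\mc C$. A $k$-creature $(F',\mc C',d')$ is \emph{stronger} than $\bc$ if $F'\supseteq F$, $\mc C'\subseteq\mc C$, and $d'\ge d$.
\end{defn}

A member of $\val(\bc)$ is determined by its range, so $1\le|\val(\bc)|\le|\Ch(E_k)|$. If $\bc'$ is stronger than $\bc$, restriction to $F$ maps $\val(\bc')$ into $\val(\bc)$.

\begin{lem}\label{ops}
Let $\bc=(F,\mc C,d)$ be a $k$-creature of positive norm. Each of the following is a creature stronger than $\bc$, of norm at least $\nor(\bc)-1/N_k$:
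\begin{enumerate}[a)]
\item $(F',\mc C,d)$, whenever $F\subseteq F'\subseteq L$ and $|F'|\le2|F|+1$;
\item $(F,\mc C_y,d)$, whenever $y$ is a selector of width $N_k$;
\item a suitable $\bc'=(F,\mc C',d)$ such that a given colouring of $\val(\bc)$ with $(2N_k)^{N_k}$ colours is constant on $\val(\bc')$;
\item the \emph{half} of $\bc$, namely $(F,\mc C,d+\lfloor h(\bc)/2\rfloor)$;
\item $(F',\mc C',d)$, whenever $(F',\mc C',d')$ is a creature stronger than the half of $\bc$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=h(\bc)\ge2$. It suffices to see that the new value of $h$ is at least $h/2$. In a) it is at least $h-1$, because $|F'|\le\Phi_k(|F|)$. In b) and c) it is at least $h-1$, by Lemma \ref{finite} with $m=\Phi_k^{(d+h-1)}(|F|)$. In d) it is $\lceil h/2\rceil$. In e) it is at least $d'+1-d\ge\lfloor h/2\rfloor+1$.
\end{proof}

\begin{defn}
A condition $p\in P$ consists of a number $\ell^p<\omega$, a $k$-creature $\bc^p_k=(F^p_k,\mc C^p_k,d^p_k)$ for each $k\ge\ell^p$, and a function $w^p$. We put $F^p_k=\emptyset$ for $k<\ell^p$ and $A^p=\bigcup_kF^p_k$, and we require:
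\begin{enumerate}[i)]
\item $\nor(\bc^p_k)\to\infty$;
\item each $a\in A^p$ belongs to almost all $F^p_k$;
\item the domain of $w^p$ is $\{(a,k)\in A^p\times\omega:a\notin F^p_k\}$, and $w^p(a,k)\subseteq E_k$.
\end{enumerate}
Let $q\le p$ if $\ell^q\ge\ell^p$, $w^q\supseteq w^p$, $\bc^q_k$ is stronger than $\bc^p_k$ for $k\ge\ell^q$, and
\[
\langle w^q(a,k):a\in F^p_k\rangle\in\val(\bc^p_k)\quad\text{for }\ell^p\le k<\ell^q.
\]
Write $q\le_np$ if moreover $\ell^q=\ell^p$ and $\bc^q_k=\bc^p_k$ for $\ell^p\le k<n$.
\end{defn}

The creatures $(\emptyset,\Ch(E_k),0)$ have norm at least $k$, so $P$ is nonempty. We call $k$ the \emph{level} of $\bc^p_k$. For $n\ge\ell^p$, the set of \emph{possibilities}
\[
\pos(p,n)=\prod_{\ell^p\le k<n}\val(\bc^p_k)
\]
has at most $N_n$ members. For $\sigma\in\pos(p,n)$, obtain $p\wedge\sigma\le p$ by raising $\ell^p$ to $n$, discarding the creatures below level $n$, and adding to $w^p$ the values $w(a,k)=\sigma(k)(a)$. Every $q\le p$ with $\ell^q\ge n$ extends exactly one such $p\wedge\sigma$, so these conditions are predense below $p$. By passing to some $p\wedge\sigma$, we may always assume that all norms of $p$ exceed a given number.

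Two constructions will be used repeatedly.

\emph{Gluing.} Suppose $\sigma\in\pos(p,n)$, $r\le p\wedge\sigma$, and $\ell^r=n$. Take the creatures of $p$ below level $n$, those of $r$ from level $n$ on, and the restriction of $w^r$ to the domain required by iii). This gives a condition $p'\le_np$ with $p'\wedge\sigma=r$.

\emph{Fusion.} Suppose $n_0<n_1<\cdots$ and $p_{i+1}\le_{n_i}p_i$ for all $i$. At each level take the eventual creature, and let $w=\bigcup_iw^{p_i}$. Requirements ii) and iii) hold, with $A=\bigcup_iA^{p_i}$. So if the norms of the eventual creatures tend to infinity, we obtain a condition $q$ with $q\le_{n_i}p_i$ for all $i$.

\begin{lem}\label{cc}
$CH$ implies that $P$ has the $\aleph_2$-chain condition.
\end{lem}

\begin{proof}
Given $\aleph_2$ conditions, we may by $CH$ assume that the countable sets $A^p$ form a $\Delta$-system with root $D$. Again by $CH$, two of the conditions, $p$ and $q$, have the same $\ell$, the same $w\res(D\times\omega)$, and the same $\mc C_k$, $d_k$, $|F_k|$ and $F_k\cap D$ for every $k\ge\ell$. Then $w^p\cup w^q$ is a function. Its domain consists of the pairs $(a,k)$ with $a\in A^p\cup A^q$ and $a\notin F^p_k\cup F^q_k$.

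Choose $n\ge\ell$ such that the norms at levels $k\ge n$ are positive. Let $\ell^r=n$, and let $\bc^r_k=(F^p_k\cup F^q_k,\mc C_k,d_k)$ for $k\ge n$. By Lemma \ref{ops}a), these are creatures whose norms tend to infinity. For $\ell\le k<n$ we have $\|\mc C_k\|\ge2|F^p_k|$, so some strictly increasing function on $F^p_k\cup F^q_k$ has its range in $\mc C_k$. Use these functions to extend $w^p\cup w^q$ to $w^r$. Then $r\le p,q$.
\end{proof}

\begin{defn}
Let $\tau$ be a name for an ordinal. A condition $p$ \emph{essentially decides} $\tau$ if, for some $n\ge\ell^p$, every $p\wedge\sigma$ with $\sigma\in\pos(p,n)$ decides $\tau$.
\end{defn}

Any larger $n$ then works too, and every extension of $p$ essentially decides $\tau$.

\begin{lem}\label{pure}
Suppose $\tau$ is a name for an ordinal, $n\ge\ell^p$, $\mu\ge1$, and $\nor(\bc^p_k)\ge\mu+2$ for all $k\ge n$. Then some $q\le_np$ essentially decides $\tau$ and has $\nor(\bc^q_k)\ge\mu$ for all $k\ge n$.
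\end{lem}

\begin{proof}
We first build a fusion sequence, starting from $p_0=p$ and $n_0=n$. At stage $i$, the norms of $p_i$ at levels $\ge n_i$ are at least $\mu+i+2$. List $\pos(p_i,n_i)$ as $\{\sigma_j:j<J\}$, where $J\le N_{n_i}$, and put
\[
\theta_{i,j}=\mu+i+2-j/N_{n_i}.
\]
Starting from $p_{i,0}=p_i$, we define $p_{i,j+1}\le_{n_i}p_{i,j}$ with norms at least $\theta_{i,j+1}$ at levels $\ge n_i$.

Call $\sigma_j$ \emph{successful} if there is an $r\le p_{i,j}\wedge\sigma_j$ which essentially decides $\tau$, has $\ell^r=n_i$, and has all its norms at least $\theta_{i,j+1}$. In that case, glue to obtain $p_{i,j+1}$ with $p_{i,j+1}\wedge\sigma_j=r$. Otherwise, obtain $p_{i,j+1}$ by halving all creatures of $p_{i,j}$ at levels $\ge n_i$. Finally, let $p_{i+1}=p_{i,J}$, and choose $n_{i+1}>n_i$ so that the norms of $p_{i+1}$ at levels $\ge n_{i+1}$ are at least $\mu+i+3$.

The fusion $p^*$ has norms at least $\mu+i+1$ at the levels in $[n_i,n_{i+1})$, so it is a condition. Call a possibility $\sigma$ of $p^*$ \emph{good} if $p^*\wedge\sigma$ essentially decides $\tau$, and \emph{bad} otherwise. Successful possibilities are good, and extensions of good possibilities are good.

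\smallskip
\noindent\emph{Claim. If $\sigma\in\pos(p^*,n_i)$ and some $r\le p^*\wedge\sigma$ with $\ell^r=n_i$ decides $\tau$, then $\sigma$ is good.}
\smallskip

Let $\sigma$ be the $\sigma_j$ of stage $i$, and suppose it was not successful. Then each creature of $r$ is stronger than the half of the corresponding creature of $p_{i,j}$. Choose $m\ge n_i$ such that the norms of $r$ at levels $\ge m$ are at least $\theta_{i,j+1}$. Obtain $r'$ from $r$ by resetting $d_k$ to its value in $p_{i,j}$, for $n_i\le k<m$. Then $r'\le p_{i,j}\wedge\sigma$, and by Lemma \ref{ops}e) all norms of $r'$ are at least $\theta_{i,j+1}$. Also $r'\wedge\rho=r\wedge\rho$ for each $\rho\in\pos(r',m)=\pos(r,m)$, so $r'$ essentially decides $\tau$. Thus $\sigma$ was successful after all. This proves the Claim.

Now fix $i$. Working downwards through $k=n_i-1,\dots,n$, shrink the creature of $p^*$ at level $k$ by Lemma \ref{ops}c), so that the goodness of a surviving $\sigma\in\pos(p^*,n_i)$ depends only on $\sigma\res k$. At level $k$ the colours are functions from $\pos(p^*,k)$ to $\{\text{good},\text{bad}\}$, so there are at most $2^{N_k}$ of them. We obtain $q_i\le_np^*$, with each norm lowered by at most $1$, such that the goodness of $\sigma\in\pos(q_i,n_i)$ depends only on $\sigma\res n$. If for some $i$ all members of $\pos(q_i,n_i)$ are good, then $q_i$ is as required.

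Otherwise there is a $\rho\in\pos(p,n)$ such that, for infinitely many $i$, all extensions of $\rho$ in $\pos(q_i,n_i)$ are bad. At each level there are only finitely many ways of shrinking. By K\"onig's Lemma there is therefore a $q\le_np^*$ such that each finite initial sequence of its creatures agrees with infinitely many of these $q_i$'s. Its norms are at least those of $p^*$ minus $1$, so it is indeed a condition. Every possibility of $q$ extending $\rho$ has a bad extension, and so is bad. But some $r\le q\wedge\rho$ decides $\tau$, and we may assume $\ell^r=n_i$ for some $i$. This contradicts the Claim.
\end{proof}

\begin{cor}\label{proper}
Given countably many names for ordinals, the conditions which essentially decide all of them are dense. $P$ is proper and ${}^\omega\omega$-bounding.
\end{cor}

\begin{proof}
Let $p_0$ and names $\tau_i$, $i<\omega$, be given. Having chosen $p_i$, take $n_i\ge\ell^{p_0}$, larger than the previous $n_j$'s, such that the norms of $p_i$ at levels $\ge n_i$ are at least $i+3$. By Lemma \ref{pure}, take $p_{i+1}\le_{n_i}p_i$ essentially deciding $\tau_i$, with norms at least $i+1$ at those levels. The fusion $q$ is a condition, and it essentially decides every $\tau_i$. In particular it confines each $\tau_i$ to a finite set, so $P$ is ${}^\omega\omega$-bounding.

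Suppose $M$ is a countable elementary submodel of a large $H_\theta$ containing $P$ and $p_0$, and the $\tau_i$'s list the names for ordinals in $M$. Each $p_i$ can be chosen in $M$. Then $q$ forces $\tau_i\in M$ for every $i$, so $q$ is $(M,P)$-generic.
\end{proof}

\begin{lem}\label{rapid}
If $p$ forces $\dot x\in\Omega$, there is a $q\le p$ such that $q\wedge\sigma$ decides $\dot x\res k$ whenever $k\ge\ell^q$ and $\sigma\in\pos(q,k)$.
\end{lem}

\begin{proof}
We may assume that $p$ essentially decides each $\dot x(k)$ and has all norms at least $2$. Let $\ell=\ell^p$. For $m\ge\ell$, choose $n(m)\ge m$ such that $p\wedge\sigma$ decides $\dot x\res m$ for each $\sigma\in\pos(p,n(m))$.

Fix $m$. Working downwards through $k=n(m)-1,\dots,\ell$, shrink the creature at level $k$ by Lemma \ref{ops}c), so that the value which a surviving $\sigma$ gives to $\dot x\res\min\{k,m\}$ depends only on $\sigma\res k$. Before this step, that value depends only on $\sigma\res(k+1)$. The colours are thus functions from $\pos(p,k)$ into a set of size at most $N_k$, and there are at most $N_k^{N_k}$ of them. We obtain $p_m\le p$, with each norm lowered by at most $1$, such that $p_m\wedge\sigma$ decides $\dot x\res k$ whenever $\ell\le k\le m$ and $\sigma\in\pos(p_m,k)$.

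By K\"onig's Lemma, take $q\le_\ell p$ such that each finite initial sequence of its creatures agrees with infinitely many $p_m$'s. Given $k\ge\ell$ and $\sigma\in\pos(q,k)$, choose $m\ge k$ such that $p_m$ and $q$ agree below level $n(k)$. For every $\sigma'\in\pos(q,n(k))$ extending $\sigma$, the value which $p\wedge\sigma'$ gives to $\dot x\res k$ is the one given by $p_m\wedge\sigma$. Hence $q\wedge\sigma$ forces that value.
\end{proof}

\section{Productively Lindel\"of sets of reals}

We now prove Theorem \ref{main}; Lemma \ref{exact} is the step for which the forcing was designed. Assume $CH$ and let $G$ be $P$-generic. By Lemma \ref{cc} and Corollary \ref{proper}, cardinals and cofinalities are preserved. The ground model reals are dominating, so $\mathfrak d=\aleph_1$ in $V[G]$.

By Lemma \ref{ops}a), for each $a\in L$ and $k<\omega$ the conditions $p$ with $a\in A^p$ and $\ell^p>k$ are dense. Let $I_a(k)$ be the common value of $w^p(a,k)$ for such $p\in G$. Then
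\[
\langle I_a(k):a\in F^p_k\rangle\in\val(\bc^p_k)\quad\text{whenever }p\in G\text{ and }k\ge\ell^p.
\]
Consequently, if $a<b$, then $I_a(k)\subsetneq I_b(k)$ for almost all $k$. In $V[G]$, let
\[
X_a=\{x\in\Omega:x(k)\in I_a(k)\text{ for almost all }k\},\qquad X=\bigcup_{\alpha<\omega_2}X_\alpha.
\]
The sets $X_a$ are $\sigma$-compact and increase with $a$.

\begin{lem}\label{exact}
$\langle X_\alpha:\alpha<\omega_2\rangle$ is $\omega_1$-continuous.
\end{lem}

\begin{proof}
Let $\delta<\omega_2$ have cofinality $\omega_1$, and suppose $p$ forces $\dot x\in\dot X_\delta$. Extend $p$ so that $\delta\in A^p$, then apply Lemma \ref{rapid}, and then pass to some $p\wedge\sigma$. We may thus assume that for every $k\ge\ell^p$ we have $\delta\in F^p_k$ and $\nor(\bc^p_k)\ge2$, and that $p\wedge\sigma$ decides $\dot x(k)$ for each $\sigma\in\pos(p,k+1)$. Since $A^p$ is countable, there is an $\alpha<\delta$ above all members of $A^p\cap\delta$.

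For $k\ge\ell^p$, define a selector $y_k$ on $\Ch(E_k)$ as follows. If $t$ is the range of $s\in\val(\bc^p_k)$, let $y_k(t)$ be the set of values given to $\dot x(k)$ by the conditions $p\wedge(\sigma^\frown s)$, for $\sigma\in\pos(p,k)$. For other $t$, let $y_k(t)=\emptyset$. This selector has width $N_k$. Let $\ell^q=\ell^p$ and
\[
\bc^q_k=\bigl(F^p_k\cup\{\alpha\},\ (\mc C^p_k)_{y_k},\ d^p_k\bigr),
\]
and extend $w^p$ to $w^q$ by putting $w^q(\alpha,k)=E_k$ for $k<\ell^p$. By Lemma \ref{ops}b) and a), each norm drops by at most $2$. So $q$ is a condition and $q\le p$.

Suppose $q\in G$, let $x$ be the interpretation of $\dot x$, and let $k\ge\ell^p$. Put $t=\{I_a(k):a\in F^p_k\}$. Then $x(k)\in y_k(t)$, and the chain $t\cup\{I_\alpha(k)\}$ is $y_k$-free. By the choice of $\alpha$, the set $I_\alpha(k)$ is not in $t$, and the least member of $t$ including it is $I_\delta(k)$. Hence
\[
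y_k(t)\cap I_\delta(k)\subseteq I_\alpha(k).
\]
Since $x(k)\in I_\delta(k)$ for almost all $k$, it follows that $x\in X_\alpha$. Thus $q$ forces $\dot x\in\dot X_\alpha$, and the lemma follows by density.
\end{proof}

\begin{lem}\label{nonsigma}
$X$ is not $\sigma$-compact.
\end{lem}

\begin{proof}
For $a<b$ in $L$, define $x_{ab}\in\Omega$ by letting $x_{ab}(k)$ be the least member of $I_b(k)\smallsetminus I_a(k)$, or of $E_k$ if that difference is empty. Then $x_{ab}\in X_b\smallsetminus X_a$. Hence $x_{ab}\in X$ if $a,b\in\omega_2$, while $x_{ab}\notin X$ if $a,b\in U$.

Suppose $p$ forces $\dot X=\bigcup_n\dot K_n$, with each $\dot K_n$ closed in $\Omega$. By Corollary \ref{proper}, we may assume that $p$ essentially decides the truth value of ``some member of $\dot K_n$ extends $s$'', for every $n$ and every finite sequence $s$. Let $J$ be the set of points of $L$ lying above all of $A^p\cap\omega_2$ and below all of $A^p\cap U$. It is convex and disjoint from $A^p$. It includes a final segment of $\omega_2$ and a copy of the rationals in $U$.

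Pick $a<b$ in $J\cap\omega_2$. Take $q\le p$ and $n$ such that $a,b\in A^q$ and $q$ forces $\dot x_{ab}\in\dot K_n$. There is an order embedding $\pi:A^q\to L$ which is the identity outside $J$ and maps $A^q\cap J$ into $J\cap U$. Let $q'$ be the result of renaming the indices of $q$ by $\pi$, and put $a'=\pi(a)$, $b'=\pi(b)$. Then $q'$ is a condition, and $q'\le p$ because $\pi$ fixes $A^p$ pointwise. We claim that $q'$ forces $\dot x_{a'b'}\in\dot K_n$. As $a',b'\in U$, this will be a contradiction.

Fix $m$. Take $m'\ge\max\{m,\ell^q\}$ so large that each $p\wedge\rho$, $\rho\in\pos(p,m')$, decides which sequences of length $m$ have extensions in $\dot K_n$. Any $\sigma'\in\pos(q',m')$ is the renaming of some $\sigma\in\pos(q,m')$. The conditions $q\wedge\sigma$ and $q'\wedge\sigma'$ extend the same $p\wedge\rho$. They give the same value $s$ to $\dot x_{ab}\res m$ and $\dot x_{a'b'}\res m$ respectively. Since $q\wedge\sigma$ forces that $s$ has an extension in $\dot K_n$, so does $p\wedge\rho$, and hence so does $q'\wedge\sigma'$. Thus $q'$ forces that every initial segment of $\dot x_{a'b'}$ has an extension in the closed set $\dot K_n$. This proves the claim.
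\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{chain} and Lemmas \ref{exact} and \ref{nonsigma}, $X$ is productively Lindel\"of and not $\sigma$-compact. It remains to compute the continuum. The sequences $I_\alpha$, $\alpha<\omega_2$, are distinct, so $2^{\aleph_0}\ge\aleph_2$. By Corollary \ref{proper}, each real of $V[G]$ is computed from $G$ using one condition $q$ and a countable ground model table of values decided by the conditions $q\wedge\sigma$. In the ground model there are only $\aleph_2^{\aleph_0}=\aleph_2$ such pairs.\end{proof}

The example has several further properties. Part a) below gives consistent negative answers to the first half of Question 2 and to Question 3 of \cite{AT}. Part c) should be compared with \cite{MTZ}.

\begin{cor}
In $V[G]$:
\begin{enumerate}[a)]
\item $X$ is productively Lindel\"of and indestructibly Lindel\"of, but it is neither Alster nor indestructibly productively Lindel\"of.
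\item Some ideal on $\omega$, and hence some subgroup of the Cantor group, is productively Lindel\"of and Hurewicz but not $\sigma$-compact.
\item The product of $X$ with any Menger (Hurewicz) space is Menger (Hurewicz).
\end{enumerate}
\end{cor}

\begin{proof}
a) A countable base remains a base in any extension. Now apply Lemmas \ref{alster} and \ref{at}.

b) Let $\mc I$ be the ideal on $\bigcup_k(\{k\}\times E_k)$ generated by the graphs of members of $X$. It is a countable union of continuous images of the productively Lindel\"of spaces $X^n\times2^\omega$. So it is productively Lindel\"of, and it is Hurewicz by Lemma \ref{at}. If the graph of $x\in\Omega$ is covered by the graphs of finitely many members of $X_\alpha$, then $x\in X_\alpha$. Hence the graphs of members of $X$ form a closed copy of $X$ in $\mc I$, and $\mc I$ is not $\sigma$-compact.

c) Let $Y$ be Menger (Hurewicz). Since $X\times Y$ is Lindel\"of, it suffices to consider increasing open covers $\{U_{n,j}:j<\omega\}$, $n<\omega$. As $X_\alpha$ is $\sigma$-compact, $X_\alpha\times Y$ is Menger (Hurewicz). So there is an $f_\alpha\in{}^\omega\omega$ such that each of its points lies in $U_{n,f_\alpha(n)}$ for infinitely many (almost all) $n$. We may take $f_\alpha$ from a fixed dominating family of size $\aleph_1$. Then one function works for unboundedly many $\alpha<\omega_2$, and hence for $X\times Y$.
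\end{proof}

\section{Indestructibility}

Countably closed forcing destroys the productive Lindel\"ofness of our example. The same is true of every productively Lindel\"of space which is not Alster, whatever its weight. This answers the second half of Question 2 of \cite{AT}. The metrizable case is in Lemma \ref{at}. For general spaces, Tall and Tsaban \cite{TT} had obtained the weaker conclusions that the space is Hurewicz and has Lindel\"of countable power.

\begin{thm}
Every indestructibly productively Lindel\"of space is Alster.
\end{thm}

\begin{proof}
Let $X$ be such a space. It is regular and Lindel\"of, so we may assume $X\subseteq[0,1]^\Lambda$. Write $\pi_A$ for the projection to $[0,1]^A$. Let $Q$ be a countably closed forcing which forces $CH$ and $|\Lambda|\le\aleph_1$. By Lemma \ref{alster}, in the extension $X$ is Alster and $\pi_A[X]$ is $\sigma$-compact for each countable $A\subseteq\Lambda$. Since $Q$ adds no countable sequences of ordinals, these projections are already $\sigma$-compact in $V$.

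Suppose $\mc G$ witnesses in $V$ that $X$ is not Alster. In either model, call a compact $C\subseteq[0,1]^\Lambda$ \emph{small} if, for some countable $A\subseteq\Lambda$, the set
\[
S(C,A)=\{x\in X:\pi_A(x)\in\pi_A[C]\}
\]
is covered by countably many members of $\mc G$. Otherwise call $C$ \emph{large}. The sets $S(C,A)$ are $G_\delta$ in $X$ and decrease as $A$ grows. If $C\subseteq X$, then by compactness every $G_\delta$ subset of $X$ including $C$ includes some $S(C,A)$. So in $V$ all compact subsets of $X$ are small. In the extension, $\mc G$ still has no countable subcover but $X$ is Alster, so some compact subset of $X$ is large. Let $\dot C$ name one.

A \emph{box} is a product of closed rational intervals, almost all equal to $[0,1]$; we interpret boxes in either model. For $p\in Q$ and a box $B$, call $(p,B)$ \emph{positive} if $p$ forces that $\dot C\cap B$ is large. For such a pair, define in $V$ the closed set $D(p,B)$ of all $z\in[0,1]^\Lambda$ such that, for each box $B'$ with $z$ in its interior, $(q,B\cap B')$ is positive for some $q\le p$.

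\smallskip
\noindent\emph{Claim. $D=D(p,B)$ is large.}
\smallskip

Let $A$ be countable. The complement of $\pi_A^{-1}[\pi_A[D]]$ is a countable union of boxes depending only on coordinates in $A$. Each of these is compact and misses $D$. So each is covered by finitely many boxes $B'$ such that $p$ forces $\dot C\cap B\cap B'$ to be small. These coverings persist in the extension.

Pass to an extension by a generic filter containing $p$, and let $C$ interpret $\dot C$. There are small compact sets $C_i$, $i<\omega$, such that each point of $C\cap B$ either lies in some $C_i$ or projects into $\pi_A[D]$. Take a countable $A'\supseteq A$ which witnesses the smallness of every $C_i$. Then
\[
S(C\cap B,A')\subseteq S(D,A)\cup\bigcup_iS(C_i,A').
\]
Since $C\cap B$ is large, $S(D,A)$ is not covered by countably many members of $\mc G$. This proves the Claim.

It follows that $D(p,B)$ contains a point $z\notin X$. Since $X$ is Lindel\"of, there is a countable $A$ with $\pi_A(z)\notin\pi_A[X]$.

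Take a countable elementary submodel $M$ of a large $H_\theta$ containing $X,\Lambda,\mc G,Q$ and $\dot C$. Let $A=M\cap\Lambda$, and write $\pi_A[X]=\bigcup_nK_n$ with each $K_n$ compact. We construct positive pairs $(p_n,B_n)\in M$, decreasing in both coordinates, with $\pi_A[B_{n+1}]\cap K_n=\emptyset$. Start with any $p_0\in Q\cap M$ and $B_0=[0,1]^\Lambda$. Given $(p_n,B_n)$, elementarity provides a $z\in D(p_n,B_n)$ with $\pi_A(z)\notin\pi_A[X]$. Choose a box $B'$ depending only on coordinates in $A$, with $z$ in its interior and $\pi_A[B']\cap K_n=\emptyset$. Then $B_{n+1}=B_n\cap B'$ belongs to $M$, and a suitable $p_{n+1}\in M$ exists by elementarity.

A lower bound of the $p_n$'s forces that the compact set $\dot C$ meets every $B_n$, and hence meets $\bigcap_nB_n$. A point of this intersection is a member of $X$ whose projection lies in no $K_n$. This is impossible.
\end{proof}

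\section{Other models and problems}

The inequality $\mathfrak d=\aleph_1<2^{\aleph_0}$ does not by itself produce an example. This follows from Michael's argument \cite{Mi}, together with the known fact that random real forcing preserves Lindel\"ofness (see \cite{GJT}, \cite{ST}).

\begin{thm}
If $\aleph_2$ random reals are added to a model of CH, then productively Lindel\"of metrizable spaces are $\sigma$-compact in the extension.
\end{thm}

\begin{proof}
Let $\dot X$ name a subset of the Hilbert cube $H$ which is not $\sigma$-compact, and let $V_\delta$ be the extension by the first $\delta$ random reals. Boolean values and names for reals depend on countably many coordinates. For $\delta<\omega_2$ there are, up to equivalence, only $\aleph_1$ names for reals of $V_\delta$. Closing off, we find $\delta<\omega_2$ of cofinality $\omega_1$ such that $X'=X\cap V_\delta$ belongs to $V_\delta$, and each $\sigma$-compact set coded in $V_\delta$ differs from $X$ at a point of $V_\delta$.

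In $V_\delta$, $CH$ holds and $X'$ is not $\sigma$-compact. So there is an uncountable $Z\subseteq X'$ meeting each compact subset of $X'$ in a countable set. Still in $V_\delta$, let $Y=Z\cup(H\smallsetminus X')$, with the points of $Z$ made isolated. Then $Y$ is Lindel\"of, and it stays Lindel\"of when the remaining random reals are added. But $\{\langle z,z\rangle:z\in Z\}$ is closed and discrete in $X\times Y$.
\end{proof}

\begin{cor}
The assertion that all productively Lindel\"of metrizable spaces are $\sigma$-compact is independent of $\mathrm{ZFC}+\mathfrak d=\aleph_1+2^{\aleph_0}=\aleph_2$.
\end{cor}

Our methods leave the following questions open. The last is from \cite{AT}; our example, being metrizable, is a $D$-space.
\begin{enumerate}[A.]
\item If the null ideal has cofinality $\aleph_1$, must productively Lindel\"of sets of reals be $\sigma$-compact?
\item Can a productively Lindel\"of Menger space fail to be Hurewicz?
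\item Does ZFC prove that productively Lindel\"of spaces are $D$-spaces?
\end{enumerate}

\end{document}
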